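\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\let\div\relax
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On plasma equilibria sustained by small force: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Constantin, Drivas and Ginsberg, which produces nearly quasisymmetric magnetic fields that have nested flux surfaces and solve the magnetohydrostatic equations up to a small force. The main observation is that the travel time hypothesis of that theorem forces the axisymmetric flux function to have a single, nondegenerate critical point on the cross-section. Nested flux surfaces then persist under $C^2$-small perturbations, and it is enough to solve one scalar Dirichlet problem. The proof also shows that the pressure profile can be left unchanged.
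\end{abstract}

\maketitle

\section{Introduction}

A plasma at rest in a toroidal region $T\subset\R^3$, with magnetic field $B$, pressure $P$ and external force $f$, obeys the magnetohydrostatic (MHS) equations
\begin{alignat}{2}
\curl B\times B&=\nabla P+f, &&\quad\text{in } T,\label{mhs}\\
\div B&=0, &&\quad\text{in } T,\\
B\cdot\hat n&=0, &&\quad\text{on } \pa T.\label{mhsbc}
\end{alignat}
For confinement one wants $B$ to be tangent to a family of nested tori, the level sets of a \textit{flux function} $\psi$. The classical examples are invariant under the rotation field $\xi_0=Re_\Phi$, where $(R,\Phi,Z)$ are cylindrical coordinates. Let $D_0$ be the closed unit disk centered at $(R,Z)=(R_0,0)$, $R_0>1$, in the half-plane $\{\Phi=0\}$, and let $T_0$ be the solid torus obtained by rotating it. Given profiles $P_0$ and $C_0$, one gets an unforced equilibrium in $T_0$ from any solution of the Grad-Shafranov equation
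\begin{equation}\label{axigs}
L_0\psi_0+N_0(y,\psi_0)=0\quad\text{in } D_0,\qquad \psi_0={\rm const.}\quad\text{on }\pa D_0,
\end{equation}
where $y=(R,Z)$ and
\[
L_0=\pa_R^2+\pa_Z^2-\frac1R\pa_R,\qquad N_0(y,t)=R^2P_0'(t)+C_0C_0'(t).
\]

In stellarator design, rotational symmetry is replaced by a weaker property. Following \cite{RHB20}, a field $B$ is \textit{quasisymmetric} with respect to a non-vanishing field $\xi$ tangent to $\pa T$ if, for some function $\psi$,
\begin{equation}\label{qs}
\div\xi=0,\qquad B\times\xi=\nabla\psi,\qquad \xi\cdot\nabla|B|=0.
\end{equation}
Grad \cite{G67} conjectured that families of smooth unforced equilibria with nested flux surfaces must have a Euclidean symmetry. Counterexamples have now been given \cite{GLT26,L26}. On the other hand, the preprints \cite{Li26,R26,Z26} announce that unforced equilibria with nested flux surfaces and exact quasisymmetry are axisymmetric. We do not use any of these results.

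Constantin, Drivas and Ginsberg \cite{CDG} showed that approximate quasisymmetry in a prescribed direction $\xi$ can be achieved at the cost of a small force. They use a metric $g$ for which $\xi$ is a Killing field, $\Lie_\xi g=0$. We regard $g$ as a matrix in Cartesian coordinates, write $\delta$ for the Euclidean metric, and set
\[
\rho=\sqrt{\det g},\qquad w=|\xi|_g^2,\qquad \kappa=\frac{\xi}{w}\cdot_g\curl_g\frac{\xi}{w}.
\]
The operations with subscript $g$ are recalled in Appendix \ref{app}. The magnetic field is sought in the form
\begin{equation}\label{ansatz}
B=\frac1w\Big(C(\psi)\,\xi+\rho\,\xi\times_g\nabla_g\psi\Big),
\end{equation}
where $\xi\cdot\nabla\psi=0$ and $\psi$ solves the generalized Grad-Shafranov equation of Burby, Kallinikos and MacKay \cite{BKM20},
\begin{equation}\label{ggs}
\div_g\Big(\frac{\rho}{w}\nabla_g\psi\Big)+\sigma\kappa\, C(\psi)+\frac{CC'(\psi)}{\rho w}+\frac{P'(\psi)}{\rho}=0\quad\text{in }T,\qquad\psi={\rm const.}\quad\text{on }\pa T.
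\end{equation}
Here $\sigma=\pm1$. The equation is printed in \cite{CDG} with $\sigma=-1$, as in \cite{BKM20}, where the cross product in \eqref{ansatz} has the opposite order. For the field \eqref{ansatz}, force balance in the metric $g$ corresponds to $\sigma=1$; see Lemma \ref{fieldlem}. We prove everything for both signs.

Let $(r,\theta)$ be polar coordinates about the center of $D_0$, and let $D=\{0\le r\le\mathfrak b(\theta)\}$. If the orbits of $\xi$ through $D$ are all closed, with possibly different periods, their union $T$ is said to be \textit{swept out by $\xi$ from $D$}. We measure the distance from the axisymmetric data by
\[
\ve=\|\xi-\xi_0\|_{C^{k+2,\alpha}(\R^3)}+\|g-\delta\|_{C^{k+2,\alpha}(\R^3)}+\|\mathfrak b-1\|_{C^{k+2,\alpha}(\Ss^1)}+\|C-C_0\|_{C^{k+1,\alpha}(\R)}.
\]
The base state is subject to the two hypotheses of \cite{CDG}, which are stated in \S\ref{proofsec}: the linearization of \eqref{axigs} is positive definite (\textbf{H1}), and the travel time around the level curves of $\psi_0$ is bounded (\textbf{H2}). The following are Theorems 1.1 and 1.2 of \cite{CDG}, with the additional conclusion that one can take $P=P_0$.

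\begin{theorem}\label{thmGS}
Fix an integer $k\ge0$, a H\"older exponent $\alpha\in(0,1)$ and $\sigma=\pm1$. Let $\psi_0\in C^{k+2,\alpha}(D_0)$ solve \eqref{axigs} with $P_0,C_0\in C^{k+1,\alpha}(\R)$, and assume {\rm(\textbf{H1})--(\textbf{H2})}. There is $\ve_0>0$ with the following property.

Suppose that $\xi$ is divergence-free, that its orbits through $D$ are closed and sweep out $T$, that $\Lie_\xi g=0$ on $T$, and that $\ve\le\ve_0$. Then \eqref{ggs} has a solution $\psi\in C^{k+2,\alpha}(T)$ with $\xi\cdot\nabla\psi=0$ and with pressure $P=P_0(\psi)\in C^{k+1,\alpha}(T)$. The level sets of $\psi$ in $T$ are diffeomorphic to those of $\psi_0$ in $T_0$: in both cases one level set is a circle and the others are nested tori around it.
\end{theorem}

\begin{theorem}\label{thmB}
With $\psi$ and $P$ as in Theorem \ref{thmGS}, the field \eqref{ansatz} satisfies $B\cdot\nabla\psi=0$ and $B\times\xi=\nabla\psi$. It solves \eqref{mhs}--\eqref{mhsbc} with a force such that
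\begin{equation}\label{forcebd}
\|f\|_{C^{k,\alpha}(T)}\le c\,\|g-\delta\|_{C^{k+2,\alpha}(T)},
\end{equation}
where $c$ depends only on $k,\alpha,R_0$ and on $\|\xi\|_{C^{k+2,\alpha}(T)}$, $\|\psi\|_{C^{k+2,\alpha}(T)}$ and $\|C_0\|_{C^{k+1,\alpha}(\R)}$.
\end{theorem}

The first two conditions in \eqref{qs} therefore hold exactly. The third holds approximately, since $B$ is invariant under $\xi$ and so $\xi\cdot\nabla|B|^2=\big(\Lie_\xi(\delta-g)\big)(B,B)$.

The proof in \cite{CDG} controls the flux surfaces by requiring that $\psi=\psi_0\circ\gamma^{-1}$ on $D$ for an unknown area-preserving map $\gamma$. This leads to a coupled system for two potentials with nonlinear boundary conditions. The system has a solvability condition on every level curve, and these conditions determine the pressure. It is solved by the deformation theorem \cite[Theorem 3.1]{CDGflex}, which extends work of Wirosoetisno and Vanneste \cite{WV05}. A related deformation is constructed in \cite{PS26} by the Nash-Moser theorem. It is pointed out in \cite{CDGflex}, with reference to \cite{CS12}, that an implicit function argument gives nearby solutions if one gives up control of the level sets.

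Our observation is that, on a disk, (\textbf{H2}) already supplies this control. It implies that $\psi_0$ has exactly one critical point, a nondegenerate extremum. Hence \textit{every} function which is $C^2$-close to $\psi_0$ and constant on the boundary has the required level sets, and there is no need to solve for $\gamma$ or for the pressure. We do not obtain an area-preserving map relating $\psi$ to $\psi_0$; that map is a tool in \cite{CDG} and is not part of either statement.

The converse implication, from a single nondegenerate critical point to (\textbf{H2}), is noted in \cite{CDG}. The link between bounded periods and nondegenerate centers is familiar in planar Hamiltonian dynamics, and a conclusion like ours is reached in \cite{Iso26} for isochronous flows of constant vorticity. The fixed point argument below is a standard substitute for the implicit function theorem, which we use because $CC'$ is only H\"older continuous when $k=0$. The calculation in Lemma \ref{fieldlem} follows \cite{BKM20}.

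\section{Proof of Theorems \ref{thmGS} and \ref{thmB}}\label{proofsec}

We first state the hypotheses and draw one consequence from each. We then reduce \eqref{ggs} to an equation on $D_0$ to which both consequences apply.

The linearization of \eqref{axigs} at $\psi_0$ is $L_0+V$, where $V=\pa_tN_0(\cdot,\psi_0)$. By its existence we mean only that the quotients
\begin{equation}\label{quot}
q_t(y)=\frac{N_0(y,\psi_0(y)+t)-N_0(y,\psi_0(y))}{t},\qquad 0<|t|\le1,
\end{equation}
are uniformly bounded and converge to $V$ almost everywhere as $t\to0$. This holds whenever $P_0'$ and $C_0C_0'$ have bounded derivatives on the range of $\psi_0$. In particular it is automatic for $k\ge1$. For $k=0$ it is understood as part of (\textbf{H1}), which refers to the linearization.

\medskip
\noindent Hypothesis 1 (\textbf{H1}): The operator $-(L_0+V)$ with Dirichlet boundary conditions, which is symmetric in $L^2(D_0,R^{-1}\rmd R\,\rmd Z)$, is positive definite.

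\medskip
\noindent Hypothesis 2 (\textbf{H2}): There is $\mu<\infty$ such that, for every $c$ in the range of $\psi_0$,
\[
\oint_{\{\psi_0=c\}}\frac{\rmd\ell}{|\nabla\psi_0|}\le\mu .
\]

\noindent Hypothesis (\textbf{H2}) excludes constant $\psi_0$. Apart from this, we use it only at regular values $c$.

\begin{lemma}[The critical point of $\psi_0$]\label{critlem}
If {\rm(\textbf{H2})} holds, then $\psi_0$ has exactly one critical point $p$ in $D_0$. It is an interior point, and $\nabla^2\psi_0(p)$ is definite.
\end{lemma}

\begin{proof}
Consider the $C^1$ vector field $Y=(-\pa_Z\psi_0,\pa_R\psi_0)$ and the nonempty set $\Omega=\{Y\ne0\}$. By Sard's theorem, the critical values of a $C^2$ function of two variables have measure zero. The regular levels of $\psi_0$ which avoid $\pa D_0$ are therefore dense in $\Omega$. Each is a finite union of closed orbits of $Y$, whose periods are at most $\mu$ by (\textbf{H2}).

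Let $p\in\overline\Omega$ be a critical point. Choose such orbits $y_n(t)$, with periods $t_n$, so that $y_n(0)\to p$. Since $Y$ is Lipschitz and $Y(p)=0$, we have $y_n\to p$ uniformly on $[0,\mu]$. The normalized velocities $z_n=\dot y_n/|\dot y_n(0)|$ satisfy
\[
\dot z_n=DY(y_n)\,z_n,\qquad \int_0^1z_n(st_n)\,\rmd s=0,
\]
the second identity because the orbit is closed. Along a subsequence, $t_n\to t_*\in[0,\mu]$ and $z_n(0)\to z_*$ with $|z_*|=1$. Writing $Q=DY(p)$, we find in the limit that
\[
\Big(\int_0^1e^{st_*Q}\,\rmd s\Big)z_*=0 .
\]
If the eigenvalues of $Q$ were real, those of the matrix in parentheses would be positive. So they are a non-real conjugate pair, and $\det\nabla^2\psi_0(p)=\det Q>0$. Thus $p$ is an isolated critical point and a strict local extremum. It cannot lie on $\pa D_0$, where $\psi_0$ is constant.

It follows that $\overline\Omega$ is open as well as closed in $D_0$, so $\overline\Omega=D_0$. Hence all zeros of $Y$ are interior, isolated and of index $+1$. On $\pa D_0$ the field $Y$ is tangent and non-vanishing, so its winding number there is one. The winding number is the sum of the indices, and so there is exactly one zero.
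\end{proof}

For the next lemma we need the following linear theory \cite[Theorems 6.6, 6.14, 6.19 and 9.15]{GT}. Let $L=a^{ij}\pa_i\pa_j+b^i\pa_i$ be uniformly elliptic on $D_0$ with $C^{m,\beta}$ coefficients, where $m\geq 0$ and $0<\beta<1$. Then $L:H^2\cap H_0^1\to L^2$ is an isomorphism. If $u\in H^2$ is constant on $\pa D_0$ and $Lu\in C^{m,\beta}$, then
\begin{equation}\label{schauder}
u\in C^{m+2,\beta}(D_0),\qquad \|u\|_{C^{2,\beta}}\le c\big(\|Lu\|_{C^{0,\beta}}+\|u\|_{C^0}\big).
\end{equation}
The constant depends on $\beta$, the ellipticity and the $C^{0,\beta}$ norms of the coefficients. Let $I$ be the interval of points within distance one of the range of $\psi_0$.

\begin{lemma}[The perturbed Dirichlet problem]\label{existlem}
Assume {\rm(\textbf{H1})} and fix $M>0$. Let $L$ be as above and let $N:D_0\times I\to\R$. Suppose that $a^{ij},b^i,N$ have $C^{k,\alpha}$ norms at most $M$, and that they differ pointwise by at most $M\ve$ from the coefficients of $L_0$ and from $N_0$, respectively. For small $\ve$ the problem
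\begin{equation}\label{2d}
Lu+N(y,u)=0\quad\text{in }D_0,\qquad u=\psi_0\quad\text{on }\pa D_0
\end{equation}
has a solution $u\in C^{k+2,\alpha}(D_0)$, and $\|u-\psi_0\|_{C^2}\to0$ as $\ve\to0$, uniformly in $L$ and $N$.
\end{lemma}

\begin{proof}
The operator $L_0+V:H^2\cap H^1_0\to L^2$ is a compact perturbation of an isomorphism and is injective by (\textbf{H1}), so it is invertible. For small $\ve$ the same is true of $A=L+V$, with a uniform bound on the inverse. As $H^2(D_0)\subset C^{0,1/2}(D_0)$, there is $K$ independent of $\ve$ with
\[
\|A^{-1}h\|_{C^{0,1/2}}\le K\|h\|_{L^2}.
\]
For $u=\psi_0+v$, problem \eqref{2d} reads $v=-A^{-1}E(v)$, where by \eqref{axigs}
\[
E(v)=(L-L_0)\psi_0+(N-N_0)(\cdot,\psi_0+v)+\big[N_0(\cdot,\psi_0+v)-N_0(\cdot,\psi_0)-Vv\big].
\]
If $\|v\|_{C^0}\le s\le1$ then, with $q_t$ as in \eqref{quot},
\[
\|E(v)\|_{L^2}\le c\,\ve+s\,\eta(s),\qquad \eta(s)=\Big\|\sup_{0<|t|\le s}|q_t-V|\Big\|_{L^2},
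\]
and $\eta(s)\to0$ as $s\to0$ by dominated convergence. Take $s=2Kc\,\ve$, with $\ve$ so small that $K\eta(s)\le1/2$. Then $v\mapsto-A^{-1}E(v)$ maps the closed ball of radius $s$ in $C^0(D_0)$ continuously into itself. Its image is bounded in $C^{0,1/2}$, hence precompact in $C^0$. Schauder's fixed point theorem \cite[Corollary 11.2]{GT} gives a fixed point $v\in H^2\cap H^1_0$, and $\|v\|_{C^{0,1/2}}\le s$.

Now $Lu=-N(\cdot,u)$ is bounded in $C^{0,\alpha/2}$ independently of $\ve$, so $u$ is bounded in $C^{2,\alpha/2}$ by \eqref{schauder}. Interpolation with $\|v\|_{C^0}\le s$ gives $\|v\|_{C^2}\to0$. Finally, since $u$ is Lipschitz we have $N(\cdot,u)\in C^{0,\alpha}$, and repeated use of \eqref{schauder} gives $u\in C^{k+2,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmGS}--\ref{thmB}]
The flow of $\xi$ on $T$ preserves $g$, $\xi$ and Euclidean volume. It therefore preserves $\rho$, $w$ and $\kappa$. Throughout, $\ve$ is small and $P=P_0$.

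\medskip
\noindent\textbf{Step 1: The orbits close after one turn.}
On any fixed shell $0<R_1\le R\le R_2$, rescale $\xi$ to
\[
X=\frac{\xi}{\xi\cdot\nabla\Phi}=\pa_\Phi+X^R\pa_R+X^Z\pa_Z,\qquad X^R,X^Z=O(\ve)\ \text{ in } C^{k+2,\alpha}.
\]
The flow $\chi_t$ of $X$ advances $\Phi$ by $t$. For $|t|\le2\pi$ it is within $O(\ve)$ in $C^1$ of the rotation by $t$.

Let $y_0\in D$. The function $|\xi|_g=R+O(\ve(1+R))$ is constant on the orbit of $y_0$, so this orbit stays in a fixed shell. Let $y_{j+1}=\chi_{2\pi}(y_j)$ be its returns to $\{\Phi=0\}$, and put $d_j=y_{j+1}-y_j$. Apply the mean value theorem on the segment $[y_j,y_{j+1}]$, first to $|\xi|_g$, whose gradient is $e_R+O(\ve)$, and then to $\chi_{2\pi}$. This gives
\[
|d_j\cdot e_R|\le c\ve|d_j|,\qquad |d_{j+1}-d_j|\le c\ve|d_j| .
\]
If $d_0\ne0$, the numbers $d_j\cdot e_Z$ are therefore nonzero and all of one sign, which is impossible on a closed orbit. Hence $\chi_{2\pi}$ is the identity on $D$, and $(y,\Phi)\mapsto\chi_\Phi(y)$ is a $C^{k+2,\alpha}$ diffeomorphism from $D\times\Ss^1$ onto $T$. Let $\Pi:T\to D$ be the first component of its inverse.

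\medskip
\noindent\textbf{Step 2: The equation on the cross-section.}
Take $\psi=u\circ\Pi$, so that $\xi\cdot\nabla\psi=0$. The left side of the equation in \eqref{ggs} is then constant along the orbits, so it is enough that it vanish on $D$. There, after multiplication by $\rho w$, it equals $Lu+N(y,u)$, where
\[
Lu=\rho w\div_g\Big(\frac\rho w\nabla_g(u\circ\Pi)\Big)\Big|_D,\qquad N(\cdot,t)=wP_0'(t)+CC'(t)+\sigma\rho w\kappa\,C(t).
\]
We have $\Pi={\rm id}$ on $D$ and $\pa_\Phi\Pi=-X^R\pa_R\Pi-X^Z\pa_Z\Pi$ on $T$. So on $D$ the first and second derivatives of $\Pi$ with respect to $(R,\Phi,Z)$ are polynomials in $X^R,X^Z$ and their first derivatives. By the chain rule, $L=a^{ij}\pa_i\pa_j+b^i\pa_i$, with coefficients that are fixed smooth functions of $(y,\xi,\nabla\xi,g,\nabla g)$.

For $(\xi,g)=(\xi_0,\delta)$ we have $\rho=1$, $w=R^2$ and $L=L_0$. Also $\kappa=0$ in that case, because $\xi_0/R^2=\nabla\Phi$. In general, then, $a^{ij},b^i,N$ are bounded in $C^{k,\alpha}$ and are uniformly within $O(\ve)$ of their counterparts in \eqref{axigs}.

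Fix a smooth function $\zeta$ with $\zeta=0$ near $0$ and $\zeta(1)=1$, and identify $D_0$ with $D$ by the map
\[
(r,\theta)\mapsto\big(r+\zeta(r)(\mathfrak b(\theta)-1),\,\theta\big).
\]
This map is within $O(\ve)$ of the identity in $C^{k+2,\alpha}$, so the pulled back equation has the same properties. Lemma \ref{existlem} provides a solution $u$, and hence a solution $\psi\in C^{k+2,\alpha}(T)$ of \eqref{ggs}. The pressure $P_0(\psi)$ belongs to $C^{k+1,\alpha}(T)$.

\medskip
\noindent\textbf{Step 3: The flux surfaces.}
Let $c_0$ be the boundary value of $\psi_0$ and let $p$ be as in Lemma \ref{critlem}. Suppose that $\nabla^2\psi_0(p)<0$; the other case is symmetric. Choose a closed disk $U$ about $p$, in the interior of $D_0$, on which $\nabla^2\psi_0<0$. Since $u$ is $C^2$-close to $\psi_0$, we have $\nabla^2u<0$ on $U$ and $\nabla u\ne0$ on $D_0\setminus U$. Thus $u$ has at most one critical point and no interior minimum. It follows that $u>c_0$ in the interior, and that the only critical point of $u$ is its maximum point $p'$.

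The flow of $\nabla u/|\nabla u|^2$ increases $u$ at unit rate. It therefore carries $\pa D_0$ diffeomorphically onto $\{u=c\}$ for each $c\in[c_0,u(p'))$. The level sets of $u$ are thus the point $p'$ and a family of nested simple closed curves around it. By Step 1, those of $\psi$ are a circle and a family of nested tori. The same argument applies to $\psi_0$, and Theorem \ref{thmGS} is proved.

\medskip
\noindent\textbf{Step 4: The force.}
By Lemma \ref{fieldlem}, $\div B=0$ and $B\times\xi=\nabla\psi$. In particular $B\cdot\nabla\psi=0$, and \eqref{mhsbc} holds because $\pa T$ is a regular level set of $\psi$. Inserting \eqref{ggs} into \eqref{balance} gives
\[
\curl(gB)\times B=\nabla P-(1-\sigma)\rho\kappa\,C(\psi)\nabla\psi .
\]
So \eqref{mhs} holds with
\begin{equation}\label{force}
f=\curl\big((\delta-g)B\big)\times B-(1-\sigma)\rho\kappa\,C(\psi)\nabla\psi .
\end{equation}
By Steps 1 and 2, $T$ is the image of $T_0$ under a map which is $C^1$-close to the identity, so the usual inequalities for H\"older norms hold on $T$ with uniform constants. By \eqref{ansatz}, the norm $\|B\|_{C^{k+1,\alpha}(T)}$ is controlled by the quantities listed in Theorem \ref{thmB}. Hence the first term of \eqref{force} satisfies \eqref{forcebd}. The second term vanishes if $\sigma=1$, and satisfies \eqref{forcebd} by Lemma \ref{twistlem} if $\sigma=-1$.
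\end{proof}

\begin{remark}[Matching the values of the flux functions]
The extreme values of $\psi$ and $\psi_0$ may differ slightly. One can make them equal, so that $\{\psi=c\}$ is diffeomorphic to $\{\psi_0=c\}$ for each $c$, by taking $P(t)=P_0(t)+\lambda t$ with a constant $\lambda=O(\ve)$.

To see this, let $p$ and $U$ be as in Step 3 and put $\phi=-A^{-1}w$. As $\ve\to0$, $\phi$ converges uniformly to $\phi_0=-(L_0+V)^{-1}R^2$. Testing the equation for $\phi_0$ against its negative part and using (\textbf{H1}) gives $\phi_0\ge0$. The strong maximum principle \cite[Theorem 8.19]{GT}, applied to $L_0+\min(V,0)$, then gives $\phi_0>0$ in the interior. So $\phi$ has a uniform positive lower bound on $U$. For $z\in C^0(D_0)$ define
\[
\lambda(z)=\min_U\frac{\psi_0(p)-\psi_0-z}{\phi}.
\]
Then $\lambda$ is continuous, $|\lambda(z)|\le c\|z\|_{C^0}$, and $\max_U(\psi_0+z+\lambda(z)\phi)=\psi_0(p)$. In the proof of Lemma \ref{existlem}, follow the map $v\mapsto-A^{-1}E(v)$ by $z\mapsto z+\lambda(z)\phi$. This only enlarges $K$, and the fixed point now solves $Lu+N(y,u)+\lambda w=0$, which is the equation with pressure $P_0(t)+\lambda t$. The rest of the proof is unchanged, and $u$ has the same range as $\psi_0$.
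\end{remark}

\appendix

\section{Geometric identities}\label{app}

In Cartesian coordinates the vector operations of the metric $g$ are
\begin{gather*}
X\cdot_gY=gX\cdot Y,\qquad X\times_gY=\rho\,g^{-1}(X\times Y),\qquad \nabla_g=g^{-1}\nabla,\\
\div_gX=\rho^{-1}\div(\rho X),\qquad \curl_gX=\rho^{-1}\curl(gX).
\end{gather*}
They obey the usual rules for triple products and for the divergence of a cross product. Throughout this appendix $\xi$, $g$ and $T$ are as in Theorem \ref{thmGS}.

\begin{lemma}[Structure of $B$]\label{fieldlem}
If $\psi\in C^2(T)$ and $\xi\cdot\nabla\psi=0$, then the field \eqref{ansatz} satisfies $B\times\xi=\nabla\psi$, $\div B=0$ and
\begin{equation}\label{balance}
\curl(gB)\times B=-\rho\Lambda\nabla\psi,\qquad \Lambda=\div_g\Big(\frac\rho w\nabla_g\psi\Big)+\kappa\,C(\psi)+\frac{CC'(\psi)}{\rho w}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\cdot_g\nabla_g\psi=0$, the definition of $B$ gives
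\begin{equation}\label{Bxi}
B\cdot_g\xi=C(\psi),\qquad B\times_g\xi=\rho\nabla_g\psi .
\end{equation}
The second identity says that $B\times\xi=\nabla\psi$. Every ingredient of $B$ is invariant under the flow of $\xi$, so $[\xi,B]=0$. Therefore
\[
0=\curl(B\times\xi)=[\xi,B]+(\div\xi)B-(\div B)\xi=-(\div B)\xi .
\]

If a vector field $Y$ is invariant under $\xi$, then so is the one-form $g(Y,\cdot)$. Cartan's formula $\Lie_\xi=i_\xi d+d\,i_\xi$, applied to this form, gives
\[
\xi\times_g\curl_gY=\nabla_g(\xi\cdot_gY).
\]
Taking $Y=\xi/w$ shows that $\curl_g(\xi/w)$ is parallel to $\xi$, and so equals $\kappa\xi$. Taking $Y=B$ and using \eqref{Bxi} shows that $\curl_gB+\rho^{-1}C'(\psi)B$ is also a multiple of $\xi$. The multiplier is the inner product of this field with $\xi/w$. It equals $\Lambda$, because
\[
\frac\xi w\cdot_g\curl_gB=\div_g\Big(B\times_g\frac\xi w\Big)+B\cdot_g\curl_g\frac\xi w=\div_g\Big(\frac\rho w\nabla_g\psi\Big)+\kappa\,C(\psi).
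\]
Thus $\curl_gB\times_gB=\Lambda\,\xi\times_gB=-\rho\Lambda\nabla_g\psi$. Multiplying by the matrix $g$ gives \eqref{balance}.
\end{proof}

The last lemma is needed only for the sign $\sigma=-1$. It rests on the classical identity behind Korn's inequality, which expresses the derivatives of $\curl\xi$ through those of the deformation tensor.

\begin{lemma}[Size of $\kappa$]\label{twistlem}
Let $\nu=\|g-\delta\|_{C^{k+2,\alpha}(T)}$. Then $\|\kappa\|_{C^{k,\alpha}(T)}\le c\,\nu$, where $c$ depends only on $k,\alpha,R_0$ and $\|\xi\|_{C^{k+2,\alpha}(T)}$.
\end{lemma}

\begin{proof}
Put $\omega=\curl\xi$. Since $\rho w^2\kappa=g\xi\cdot\curl(g\xi)$ differs from $\xi\cdot\omega$ by $O(\nu)$ in $C^{k,\alpha}$, it is enough to estimate $\xi\cdot\omega$. The deformation tensor $S=\nabla\xi+(\nabla\xi)^{\mathsf T}=\Lie_\xi(\delta-g)$ is $O(\nu)$ in $C^{k+1,\alpha}$. We have
\[
\pa_j\omega=\curl(Se_j),\qquad \pa_j(\xi\cdot\omega)=\tfrac12(S\omega)_j+\xi\cdot\pa_j\omega,
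\]
the latter because the antisymmetric part of $\nabla\xi$ annihilates $\omega$. So $\nabla\omega$ and $\nabla(\xi\cdot\omega)$ are $O(\nu)$ in $C^{k,\alpha}$, and it remains to bound $\xi\cdot\omega$ at one point. Along the closed orbit through any $x_0\in T$, the time average of $\xi$ is zero. The time average of $\xi\cdot\omega$ therefore equals that of $\xi\cdot(\omega-\omega(x_0))$, which is $O(\nu)$.
\end{proof}

\end{document}
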